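\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\Xm}{{\bf X}}
\newcommand{\Dm}{{\bf D}}
\newcommand{\Vm}{{\bf V}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Removing the Logarithm from Upper Bounds on the Capacity of the Binary Deletion Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite-block upper bounds of Fertonani and Duman approach the capacity of the binary deletion channel with error $O(\log L/L)$ in the block length $L$.
We study a fifth upper bound, based on the first $R$ received bits of a stationary input, and prove that its error is $O((1-d)/R)$, uniformly in the deletion probability $d$.
We also show that the tightest finite-block bound does not attain this order for any $0<d<1$, and that a term $\frac12\log R-O(1)$ can be subtracted from the numerator of the Fertonani--Duman bound for $d\to1$.
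The main tool is a synchronization property: for every nearly optimal stationary input, the input and the output together determine their alignment at a given point up to a bounded number of bits.
Finally, we prove the conjecture of Fertonani and Duman on the channel with one deletion.
\end{abstract}

\section{Introduction}

The binary deletion channel removes each input bit independently with probability $d\in(0,1)$ and outputs the surviving bits in order. We write $p=1-d$ and take logarithms in base two. If $a_L$ is the largest mutual information between an input of $L$ bits and the resulting output, the capacity is $C=\lim_L a_L/L$. It is also the supremum of the information rates of stationary inputs \cite{Do,KM}.

The value of $C$ is not known. We will use the lower bound
\begin{equation}
C\ge 0.1185\,p \label{e:MD}
\end{equation}
of Mitzenmacher and Drinea \cite{MD}, and the expansion of Kanoria and Montanari \cite{KM}, which gives, as $d\to0$,
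\begin{equation}
C=1+d\log d-d\log(2e)+d\sum_{\ell\ge1}2^{-\ell-1}\ell\log\ell+O(d^2). \label{e:KM}
\end{equation}

Following the first nontrivial upper bounds \cite{DMP}, Fertonani and Duman \cite{FD} derived four bounds $C_1,\dots,C_4$ by revealing side information on the deletions. Let $f(L,R)$ be the capacity of the channel that keeps a uniformly random set of $R$ out of $L$ bits. Let $V_n$ be the number of survivors among the first $n$ bits, and $T_j$ the position of the $j$-th survivor. Three of their bounds are
\[
C_2(R)=p\,\frac{1+E f(T_{R+1}-1,R)}{R+1},\qquad
C_3(L)=\frac{Ef(L,V_L)}{L},\qquad C_4(L)=\frac{a_L}{L},
\]
and $C_4(L)\le C_3(L)$. They also proved
\begin{equation}
LC\le a_L\le LC+H(V_L), \label{e:FD}
\end{equation}
so that the error of $C_4(L)$ is at most about $(\log L)/(2L)$, and, for all $L\ge R$,
\begin{equation}
\limsup_{d\to1}\frac{C}{p}\le\frac{f(L,R)+1}{R+1}. \label{e:FDlim}
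\end{equation}
These bounds were extended in \cite{Da,RD} and evaluated on longer blocks in \cite{RC,PR}. The best numerical values are now the computer-assisted ones of Soysal \cite{So} and Papailiopoulos \cite{Pa}; the latter gives $C\le0.2218\,p$ for $d\ge0.7$. Both works bound an entropy increment by means of a fixed number of received bits, and \cite{Pa} first reduces to stationary inputs. As far as we know, no sequence of upper bounds has been proved to converge faster than in \eqref{e:FD}.

In this paper we prove that a bound $C_5(R)$ of the type underlying \cite{So,Pa} has error $O(p/R)$, with an absolute constant (Theorem~1). The new point is the rate of convergence, not the validity of the bound. As a result, accuracy $\gamma$ is reached by a concave program with $2^{O(1/\gamma)}$ variables, whereas $C_4$ needs $2^{\Omega(\gamma^{-1}\log(1/\gamma))}$ variables in the worst case over $d$. We then show that $C_3$, $C_4$ and \eqref{e:FDlim} can be lowered by terms of order larger than the reciprocal of the block length (Theorem~2). We also prove Conjecture~2 of \cite{FD} (Theorem~3). Our constants are large, and we claim no new numerical value for $C$.

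Section~\ref{s:aux} introduces an auxiliary channel, and Section~\ref{s:sync} proves the synchronization property. Section~\ref{s:fifth} analyzes the fifth bound, and Section~\ref{s:corr} corrects the earlier ones. Section~\ref{s:one} treats the case of one deletion, and Section~\ref{s:concl} lists what remains open.

\section{An Auxiliary Channel with a Fixed Output Length\label{s:aux}}

Throughout, $K$ is an absolute constant and $K_d$ is a constant depending only on $d$. Both may change from line to line. We often use that a nonnegative integer variable of mean $\mu$ has entropy at most $\log(e(1+\mu))$.

Let $\Xm=(X_n)_{n\in\mathbb Z}$ be a stationary binary process and $\Dm$ an independent deletion pattern on the positions $1,2,\dots$. The received bits are $Y_j=X_{T_j}$. We write $Y(a,b]$ for the output word produced by the positions $a+1,\dots,b$. The auxiliary channel maps $\Xm$ to the first $R$ received bits $Y_1^R$. Define
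\[
g(j)=H(Y_1^j),\qquad e(j)=H(Y_1^j|\Xm),
\]
with increments $g'(j)=g(j)-g(j-1)$ and $e'(j)=e(j)-e(j-1)$, and let
\[
I_j(\Xm)=g'(j)-e'(j)=I(\Xm;Y_j|Y_1^{j-1})\in[0,1].
\]

\textit{Lemma 1:} The sequence $g'$ is nonincreasing and $e'$ is nondecreasing. Hence $I_j(\Xm)$ is nonincreasing in $j$.

This is the argument of Birch \cite{Bi}. The shift of $\Xm$ by $T_1$ has the law of $\Xm$ and is independent of $\Dm$. Thus $(Y_j)$ is stationary, which gives the first claim, and
\[
e'(j+1)\ge H(Y_{j+1}|Y_1^j,\Xm,T_1)=e'(j).
\]

\textit{Lemma 2:} Let $N$ be a bounded random position, independent of $(\Xm,\Dm)$, and let $W=\min(V_N,R)$. Regard $Y_1^W$ as a word of variable length. Then
\begin{align}
H(Y_1^W)&\ge g'(R)\,EW+H(W|Y_1^R), \label{e:a}\\
H(Y_1^W|\Xm,N)&\le e'(R)\,EW+H(W|\Xm,N,Y_1^R). \label{e:b}
\end{align}

The bits $Y_{W+1}^R$ are the first $R-W$ survivors after position $N$. Expanding the entropy of $(Y_1^R,W)$ in two ways, and using stationarity, we get
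\begin{align*}
g(R)+H(W|Y_1^R)&\le H(Y_1^W)+Eg(R-W),\\
e(R)+H(W|\Xm,N,Y_1^R)&=H(Y_1^W|\Xm,N)+Ee(R-W).
\end{align*}
By Lemma~1, $g(R)-g(R-w)\ge wg'(R)$ and $e(R)-e(R-w)\le we'(R)$, which proves the lemma.

For a constant $N=\ell$, subtracting \eqref{e:b} from \eqref{e:a} gives
\begin{equation}
I(\Xm;Y(0,\ell])\ge I_R(\Xm)\,E\min(V_\ell,R). \label{e:block}
\end{equation}
The truncation at $R$ costs little. From $(z-a)^+\le z^2/(4a)$, with $z=V_\ell-p\ell$ and $a=R-p\ell$, we have
\begin{equation}
E(V_\ell-R)^+\le 1/4\qquad\text{if }p\ell\le R/2. \label{e:over}
\end{equation}

\textit{Lemma 3:} For $N\ge1$ as in Lemma~2,
\[
H(Y(0,N]\,|\,V_N)-H(Y(0,N]\,|\,\Xm,N)\le C\,EN .
\]

Transmit the concatenation of $m$ independent copies of $X_1^N$. Conditioning on the $m$ output lengths shows that the output entropy is at least $m$ times the first term. The output entropy given the $m$ copies of $(\Xm,N)$ is at most $m$ times the second term. On the other hand, conditioning on the total input length and using \eqref{e:FD} bounds the mutual information by $mC\,EN+O(\log m)$. Letting $m\to\infty$ proves the lemma.

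\section{A Synchronization Property\label{s:sync}}

We call $\Xm$ \emph{$R$-efficient} if $pI_R(\Xm)\ge C$. For such an input, \eqref{e:block} and \eqref{e:over} give
\begin{equation}
I(\Xm;Y(0,\ell])\ge C\ell-1/4\qquad\text{if }p\ell\le R/2. \label{e:eff}
\end{equation}
We show that the alignment of an efficient input with its output is almost determined. If two alignments with a large offset explain the same output, the input must be nearly periodic. A nearly periodic stretch carries little information, so \eqref{e:eff} makes it rare.

Let $\dist$ be the least number of insertions and deletions that turn one word into another. For two laws on words, let $\rho$ be the least value of $E\dist$ over their couplings. This is a metric.

\textit{Lemma 4:} If $A$ and $B$ are random words with $E|B|\le2s$ and $E\dist(A,B)\le\delta s$, where $0<\delta\le1$, then
\[
H(A|B)\le s\,\delta\log(9e/\delta)+\log(e(1+s)).
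\]

At most $\binom{b+t}{t}3^t$ words lie at distance $t$ from a word of length $b$. The logarithm of this number is at most $t\log(3e(b+t)/t)$, which is concave and increasing in $(b,t)$. Describing the distance first and applying Jensen's inequality proves the lemma.

We now fix absolute constants. Choose $\eta\in(0,1/9)$ with $9\eta\log(e/\eta)\le1/100$, an integer $k\ge(500/\eta)\log(1+1/\eta)$, and $\varepsilon=\eta/(8k)$. Choose $s_0\ge1/\varepsilon$ such that $\log(e(1+s))\le s/100$ for all $s\ge s_0$.

Given $s\ge s_0$, put $\sigma=\lceil s/p\rceil$, so that $s\le p\sigma\le s+1\le2s$. For a position $t$, consider the windows $J_i=(t+(i-1)\sigma,\,t+i\sigma]$, $1\le i\le k$. Let $P_i$ be the law, given $\Xm$, of the output of $J_i$. Let $\mathcal E_t$ be the event, determined by $\Xm$, that
\[
\rho(P_i,P_{i+1})\le8\varepsilon s\qquad\text{for all }i<k.
\]

\textit{Lemma 5:} If $\Xm$ is $R$-efficient and $s_0\le s\le R/(16k)$, then $P(\mathcal E_t)\le K(\log s)/s$.

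By stationarity we may take $t=0$. We first describe $J_1$ coarsely. Split it into cells of length $u=\max(1,\lfloor\eta/p\rfloor)$, the last one possibly shorter. Give a cell of length $u'$ containing $w$ ones the label $\lfloor w/(\eta u')\rfloor$, and let $Z$ be the list of labels. Since $u\ge\eta/(2p)$, every law of $Z$ satisfies
\[
H(Z)\le(2p\sigma/\eta+1)\log(1+1/\eta)\le ks/100 .
\]

Two words with the same labels have output laws at distance $\rho\le4\eta p\sigma$. This is clear if $u=1$, because the words are then equal. If $u\ge2$, then $pu\le\eta$. In each cell, match the positions of the two words so that fewer than $\eta u'$ matched pairs carry different bits, and delete matched positions together. The two outputs of the cell differ only if such a pair survives or at least two pairs survive. Their mean distance is therefore at most $2\eta pu'+2(pu')^2\le4\eta pu'$, and we sum over the cells.

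For each value of $Z$, fix one word with those labels, and let $\nu_Z$ be its output law. On $\mathcal E_0$, the triangle inequality gives
\[
\rho(P_i,\nu_Z)\le8\eta s+8k\varepsilon s=9\eta s\qquad(1\le i\le k).
\]
Condition on $\mathcal E_0$, and let $A_i$ be the output of $J_i$. Given $\Xm$, couple $A_i$ optimally with a word $B_i$ of law $\nu_Z$. Then $H(B_i|\Xm)=H(B_i|Z)$, so Lemma~4 yields
\[
I(\Xm;A_i|Z)=H(A_i|Z)-H(A_i|\Xm)\le H(A_i|B_i)+H(B_i|A_i)\le s/25 .
\]
The words $A_i$ are independent given $\Xm$. With $\ell=k\sigma$, it follows that
\[
I(\Xm;Y(0,\ell]\,|\,\mathcal E_0)\le ks/100+ks/25=ks/20\le C\ell-ks/20,
\]
where the last step uses \eqref{e:MD}. Given the complement of $\mathcal E_0$, the mutual information is at most $C\ell+\log(e(1+2ks))$ by \eqref{e:FD}. Revealing whether $\mathcal E_0$ occurs costs at most one bit. Hence \eqref{e:eff} gives
\[
C\ell-1/4\le1+C\ell+\log(e(1+2ks))-P(\mathcal E_0)\,ks/20,
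\]
which proves the lemma.

\textit{Lemma 6:} If $\Xm$ is $R$-efficient, then
\begin{align}
H(V_n|\Xm,Y_1^R)&\le K &&\text{if }pn\le R/8, \label{e:syncV}\\
H(T_j|\Xm,Y_1^R)&\le\log(1/p)+K &&\text{if }j\le R/8. \label{e:syncT}
\end{align}

We use the standard device of resampling from the posterior. Draw $\Dm'$ from the conditional law of $\Dm$ given $(\Xm,Y_1^R)$, conditionally independently of $\Dm$. Then $(\Xm,\Dm')$ has the law of $(\Xm,\Dm)$, and the two patterns produce the same first $R$ bits. Primes will refer to $\Dm'$.

Let $\tau=n$ for \eqref{e:syncV} and $\tau=T_j$ for \eqref{e:syncT}. Put $S_v=V_v-pv$ and $\Delta=S_\tau-S'_{\tau'}$. Then $\Delta=V_n-V_n'$ in the first case and $\Delta=p(T_j'-T_j)$ in the second. In both cases $\Delta$ has a symmetric law and $|\tau-\tau'|\le|\Delta|/p$. We claim that
\begin{equation}
P(s\le\Delta\le(1+\varepsilon)s)\le K(\log s)/s\qquad\text{for }s_0\le s\le R/(16k). \label{e:claim}
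\end{equation}

Suppose that $\mathcal E_t$ fails, and take the least $i$ with $\rho(P_i,P_{i+1})>8\varepsilon s$. By Kantorovich duality \cite{Vi}, there is a function $\varphi$, $1$-Lipschitz for $\dist$, whose means under $P_i$ and $P_{i+1}$ differ by more than $8\varepsilon s$. We choose $\varphi$ as a function of $(\Xm,t)$ only. Call $\Dm$ \emph{regular} if the following three conditions hold:
\begin{enumerate}
\item $V_\tau\le R/4$.
\item $|S_{\tau+v}-S_\tau|\le\varepsilon s$ for $0\le v\le(k+3)\sigma$.
\item For each of the three multiples $t$ of $\sigma$ in $[\tau,\tau+3\sigma)$, the event $\mathcal E_t$ fails, and the values of $\varphi$ on the outputs of $J_i$ and $J_{i+1}$ lie within $\varepsilon s$ of their respective means under $P_i$ and $P_{i+1}$.
\end{enumerate}
The time $\tau$ is independent of $\Xm$, and the pattern after $\tau$ is a fresh one. Condition 1 fails with probability at most $8/R$ by Chebyshev's inequality. Condition 2 fails with probability at most $K/s$ by Kolmogorov's inequality. Changing one deletion changes $\varphi$ by at most one, so the Efron--Stein inequality \cite{BLM} bounds the variance of $\varphi$ under $P_i$ and $P_{i+1}$ by $p\sigma\le2s$. Together with Lemma~5, this shows that condition 3 fails with probability at most $K(\log s)/s$. The same estimates hold for $\Dm'$.

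Now suppose that both patterns are regular and that $s\le\Delta\le(1+\varepsilon)s$. Let $t$ be the least multiple of $\sigma$ with $t\ge\max(\tau,\tau')$. Since $|\tau-\tau'|\le2\sigma$, condition 3 applies to this $t$ for both patterns. If $v$ is either endpoint of $J_i$, condition 2 gives
\[
|V_v-V'_{v+\sigma}|=|S_v-S'_{v+\sigma}-p\sigma|\le|\Delta-p\sigma|+2\varepsilon s\le3\varepsilon s .
\]
Moreover, both counts are at most $R/4+2(k+3)s+4\varepsilon s\le R$. The output of $J_i$ under $\Dm$ and the output of $J_{i+1}$ under $\Dm'$ are thus segments of the same word $Y_1^R$, with corresponding endpoints at most $3\varepsilon s$ apart. Their distance is at most $6\varepsilon s$. By condition 3, however, their $\varphi$-values differ by more than $6\varepsilon s$. This contradiction proves \eqref{e:claim}.

For $s\ge R/(16k)$, the bound $ES_\tau^2=pd\,E\tau\le R/8$ gives $P(|\Delta|\ge s)\le R/s^2\le16k/s$. Summing \eqref{e:claim} along the sequence $s,(1+\varepsilon)s,\dots$, we conclude that
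\[
P(|\Delta|\ge s)\le K(\log s)/s\qquad\text{for all }s\ge s_0.
\]
Hence $E\log(2+|\Delta|)\le K$, and therefore $H(\lfloor\Delta\rfloor)\le K$.

By conditional independence, $H(V_n|\Xm,Y_1^R)\le H(V_n-V'_n)$, and likewise for $T_j$. In the second case, $\lfloor\Delta\rfloor$ leaves at most $1+1/p$ values for $T_j-T_j'$. The lemma follows.

With $W=\min(V_n,R)$, the word $Y(0,n]$ is determined by $Y_1^W$, the number $(V_n-R)^+$, and that many further bits. Combining \eqref{e:b}, \eqref{e:over} and \eqref{e:syncV}, we obtain, for every $R$-efficient input,
\begin{equation}
H(Y(0,n]\,|\,\Xm)\le pn\,e'(R)+K\qquad\text{if }pn\le R/8. \label{e:cond}
\end{equation}

\section{The Fifth Upper Bound\label{s:fifth}}

Define
\begin{equation}
C_5(R)=p\,\max_{\Xm\text{ stationary}}I(\Xm;Y_R|Y_1^{R-1}). \label{e:C5}
\end{equation}
Replacing all input bits after position $L$ by zeros changes $Y_1^R$ with probability at most $\pi=P(V_L<R)$. By Fano's inequality, it changes $I_R$ by at most $4(h(\pi)+\pi R)$, where $h$ is the binary entropy function. This has two consequences. First, $I_R$ is weakly continuous in the law of $\Xm$, so the maximum in \eqref{e:C5} exists. Second, for $L=\lceil4R/p\rceil$ we have $\pi\le e^{-R}$. Up to an error $Kp/R$, the bound is then a maximum over the laws on $\{0,1\}^L$ whose two marginals of length $L-1$ agree. The objective is a conditional entropy minus a linear term, and so it is concave.

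\textit{Theorem 1:} There is an absolute constant $K$ such that, for all $0<d<1$ and $R\ge1$,
\begin{equation}
C\le C_5(R)\le C+K\,\frac{1-d}{R}. \label{e:main}
\end{equation}
Moreover, $C_5(R)$ is nonincreasing in $R$, $C_5(L)\le C_4(L)$, and $C_5(R+1)\le C_2(R)$.

Monotonicity follows from Lemma~1, and the comparison with $C_4$ is \eqref{e:block} with $\ell=R=L$. For the comparison with $C_2$, take $j=R+1$. Since $T_j$ is independent of $\Xm$,
\[
jI_j(\Xm)\le I(\Xm;Y_1^j)\le I(\Xm;Y_1^j|T_j)\le1+Ef(T_j-1,R).
\]

For the first inequality in \eqref{e:main}, let $m=\lceil pn\rceil$. The word $Y(0,n]$ is determined by $Y_1^m$, by $V_n$, and by $(V_n-m)^+$ further bits. Lemma~1 then gives
\[
I(\Xm;Y(0,n])\le I(\Xm;Y_1^m)+O(\sqrt n)\le R+mI_R(\Xm)+O(\sqrt n).
\]
Thus every stationary input has information rate at most $C_5(R)$.

For the second inequality we may assume $R\ge16$, because $C_5(R)\le p$. Let $\Xm$ attain \eqref{e:C5}. By the first inequality, $\Xm$ is $R$-efficient. We apply Lemma~3 with $N$ uniform on $\{1,\dots,n\}$, where $n=\lfloor R/(8p)\rfloor$, so that $pn\ge R/16\ge1$. Let $W=\min(V_N,R)$.

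The random length makes the cut nearly independent of the output. Let $G$ be the number of positions $v\in\{1,\dots,n\}$ with $V_v=V_N$. Then $EG\le2/p$, and so
\[
H(V_N|\Dm)=E\log(n/G)\ge\log(pn/2)\ge H(V_N)-K .
\]
By \eqref{e:over}, $H(V_N|W)\le K$. Therefore $H(W|Y_1^R)\ge H(W|\Dm)\ge H(V_N)-K$. Using \eqref{e:a} and \eqref{e:over},
\[
H(Y(0,N]\,|\,V_N)\ge H(Y_1^W)-H(V_N)\ge p\,g'(R)\,EN-K .
\]
By \eqref{e:cond}, $H(Y(0,N]\,|\,\Xm,N)\le p\,e'(R)\,EN+K$. Lemma~3 now gives
\[
C\,EN\ge C_5(R)\,EN-K.
\]
Since $EN\ge R/(32p)$, the theorem is proved.

For an accuracy $\gamma\le p$ it suffices to take $R=O(p/\gamma)$. The concave program above then has $L=O(1/\gamma)$ input bits, uniformly in $d$.

\section{Corrections to the Genie-Aided Bounds\label{s:corr}}

We now show that the slower convergence of the earlier bounds is real, and not an artifact of \eqref{e:FD}.

\textit{Theorem 2:} The following hold.
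\begin{itemize}
\item[(a)] For every $0<d<1$ and $L\ge2$,
\[
C\le C_4(L)-\frac{\log\log L-K_d}{L}.
\]
\item[(b)] For $L\ge2$ and $d=L^{-1/2}$,
\[
C\le C_4(L)-\frac{\frac14\log L-K}{L}.
\]
Together with \eqref{e:FD}, this gives $\sup_d\,(C_4(L)-C)=\Theta(\log L/L)$.
\item[(c)] For all $L\ge R\ge1$ and $d\ge1-R/(2L)$,
\[
C\le(1-d)\,\frac{f(L,R)-\frac12\log R+K}{R+1}.
\]
\end{itemize}

\subsection{Every Deletion Probability}

To prove (a), we let the transmitter skip one short burst of a nearly optimal input in each block. The burst costs $O(1)$ bits. Its length is hidden among the bursts deleted by the channel, so the block boundary becomes uncertain.

Let $\Xm$ be a weak limit point of maximizers of \eqref{e:C5} as $R\to\infty$. By Lemma~1 and continuity, $\Xm$ is $R$-efficient for every $R$. Put $g_\infty=\lim g'(j)$ and $e_\infty=\lim e'(j)$, so that $p(g_\infty-e_\infty)\ge C$. By \eqref{e:cond}, for all $n$,
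\begin{equation}
H(Y(0,n]\,|\,\Xm)\le pn\,e_\infty+K. \label{e:inf}
\end{equation}
Let $\kappa=\lfloor(\log L)/(2\log(1/d))\rfloor$. We may take $L$ so large that $\kappa\ge1$ and $2\kappa d^{-\kappa}\le L$. If $\Lambda$ is uniform on $\{1,\dots,\kappa\}$, Lemma~3 and \eqref{e:inf} give
\begin{equation}
H(Y(0,\Lambda]\,|\,V_\Lambda)\le p\,g_\infty E\Lambda+K. \label{e:burst}
\end{equation}

Read $\Xm$ from left to right in $m$ frames. In frame $i$, copy $U_i$ bits, skip $\Lambda_i$ bits, and copy $L-U_i$ bits. Here $U_i$ is uniform on $\{1,\dots,L\}$, $\Lambda_i$ is distributed as $\Lambda$, and all choices are independent. Denote the list of these choices by $\Theta$. Apply $\Dm$ to all positions, including the skipped ones. Let $\hat Y$ be the output of the copied bits, and $\Vm$ the list of its $m$ lengths, one per frame.

The pair $(\hat Y,\Vm)$ is the output of $m$ independent uses of the channel with $L$ input bits. Applying \eqref{e:inf} to the $2m$ copied pieces, we get
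\begin{equation}
m\,a_L\ge I(\Xm,\Theta;\hat Y,\Vm)\ge H(\hat Y)+H(\Vm|\hat Y)-m(pL\,e_\infty+K). \label{e:frames}
\end{equation}
In the rest of the proof, $o(m)$ refers to $m\to\infty$ with $L$ and $d$ fixed.

We first bound $H(\hat Y)$. Let $Y$ be the output of all the bits read, and $G_i$ the output of the $i$-th skipped burst. Let $B$ list the starting indices and the lengths of the words $G_i$ within $Y$. The pair $(Y,B)$ is determined by $\hat Y$, $B$ and the $G_i$, so
\begin{equation}
H(Y)+H(B|Y)\le H(\hat Y)+H(B)+\sum_iH\big(G_i\,\big|\,|G_i|\big). \label{e:marks}
\end{equation}
By \eqref{e:a} with $R$ large, $H(Y)\ge mp\,g_\infty(L+E\Lambda)$. Counting gives $H(B)\le m\log((2L+1)(\kappa+1))$.

The pair $(B,\Dm)$ locates each of the $2m$ burst endpoints within a gap between consecutive survivors, and this gap has mean size at most $2/p$. Also, $Y$ is determined by $\Xm$, $\Dm$ and $|Y|$. Hence
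\[
H(B|Y)\ge H(\Theta)-H(\Theta|B,\Dm)-o(m)\ge m\big(\log(L\kappa)-2\log(2/p)\big)-o(m).
\]
Substituting these estimates and \eqref{e:burst} into \eqref{e:marks} gives
\begin{equation}
H(\hat Y)\ge m(pL\,g_\infty-K_d)-o(m). \label{e:first}
\end{equation}

We next bound $H(\Vm|\hat Y)$. Let $\hat\Dm$ be the pattern obtained from $\Dm$ by declaring all skipped positions deleted, and let ${\bf\Lambda}=(\Lambda_1,\dots,\Lambda_m)$. The word $\hat Y$ is determined by $\Xm$, $\hat\Dm$ and $|\hat Y|$, and $\Vm$ is determined by ${\bf\Lambda}$ and $\hat\Dm$. Hence
\[
H(\Vm|\hat Y)\ge H({\bf\Lambda})-I({\bf\Lambda};\hat\Dm)-H({\bf\Lambda}|\Vm,\hat\Dm)-o(m).
\]
The pair $(\Vm,\hat\Dm)$ locates the end of each frame within a gap of $\hat\Dm$. A burst follows a given copied bit with probability $1/L$, so this gap has mean size at most $(2/p)(1+\kappa/L)\le4/p$. The last entropy is therefore at most $m\log(4/p)$.

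Given ${\bf\Lambda}$, the frames of $\hat\Dm$ are independent. With respect to an ordinary deletion pattern, a frame with burst length $\lambda$ has likelihood ratio
\[
\frac1L\sum_{u=1}^{L}d^{-\lambda}\,{\bf 1}\{\text{positions }u+1,\dots,u+\lambda\text{ of the frame are deleted}\}.
\]
Disjoint windows are independent, so the second moment of this ratio under the ordinary pattern is at most $1+2\lambda d^{-\lambda}/L\le2$. Each frame thus contributes at most one bit of divergence, and $I({\bf\Lambda};\hat\Dm)\le m$. We obtain
\begin{equation}
H(\Vm|\hat Y)\ge m(\log\kappa-K_d)-o(m). \label{e:second}
\end{equation}
Combining \eqref{e:frames}, \eqref{e:first} and \eqref{e:second}, and letting $m\to\infty$, gives $a_L\ge LC+\log\kappa-K_d$. This proves (a).

\subsection{Small Deletion Probability}

To prove (b), let $X_1^L$ be uniform, with output $Y$. Restricting $\Dm$ to the first $L$ positions, we have
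\[
a_L\ge H(V_L)+Lp-Lh(d)+H(\Dm|X_1^L,Y).
\]
Revealing the number of deletions in each run determines $Y$, and leaves their positions within each run uniform. A run of length $\ell$ suffers exactly one deletion with probability at least $\ell d(1-\ell d)$. For $\ell<L$, the mean number of runs of length $\ell$ is at least $(L-\ell)2^{-\ell-1}$. Therefore
\[
H(\Dm|X_1^L,Y)\ge Ld\sum_{\ell\ge1}2^{-\ell-1}\ell\log\ell-K(1+Ld^2).
\]
Expanding $h(d)$ and comparing with \eqref{e:KM} gives $a_L\ge LC+H(V_L)-K(1+Ld^2)$. For $d=L^{-1/2}$ we have $H(V_L)\ge\frac14\log L-K$, which proves (b).

\subsection{Large Deletion Probability}

To prove (c), put $j=R+1$ and let $\Xm$ attain $C_5(8j)$. We estimate $I(\Xm,T_j;Y_1^j)$ from both sides.

Given $T_j>L$, the first $R$ survivors form a uniform subset of the first $T_j-1$ positions. Such a subset can be drawn by first choosing $L$ of these positions and then choosing $R$ of the $L$. Conditionally on $T_j>L$, the word $Y_1^R$ therefore carries at most $f(L,R)$ bits about $(\Xm,T_j)$. Since $pL\le R/2$, Chebyshev's inequality gives $P(T_j\le L)\le2/R$. Allowing one bit for the indicator of this event and one for $Y_j$, we get
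\begin{equation}
I(\Xm,T_j;Y_1^j)\le f(L,R)+4. \label{e:up}
\end{equation}

For the other direction, we expand
\[
e(8j)=H(Y_1^j|\Xm,T_j)+e(7j)+I(T_j;Y_1^{8j}|\Xm).
\]
By Lemma~1, $e(8j)-e(7j)\le je'(8j)$ and $g(j)\ge jg'(8j)$. With \eqref{e:syncT}, this yields
\begin{equation}
I(\Xm,T_j;Y_1^j)\ge jC/p+H(T_j)-\log(1/p)-K. \label{e:down}
\end{equation}

It remains to bound $H(T_j)$. We have $P(T_j=n+1)=pP(V_n=R)$ and $p\le1/2$. If $n\le3R/2$, then $P(V_n=R)\le K/R$ by Chebyshev's inequality. If $n>3R/2$, this probability is largest at $p=R/n$, where Stirling's formula bounds it by $K/\sqrt R$. Hence $H(T_j)\ge\log(1/p)+\frac12\log R-K$. Together with \eqref{e:up} and \eqref{e:down}, this proves (c).

\section{The Case of One Deletion\label{s:one}}

Let $\tilde\alpha(L,1)=L-1-f(L,L-1)$. It is shown in \cite{FD} that $(1-C_3(L))/d\to1+\tilde\alpha(L,1)$ as $d\to0$. Conjecture~2 of that paper states that $\tilde\alpha(L,1)$ is nondecreasing. It was proved there only along multiples of $L$.

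\textit{Theorem 3:} For all $L\ge2$, we have $\tilde\alpha(L+1,1)>\tilde\alpha(L,1)$. Also, $\tilde\alpha(1,1)=\tilde\alpha(2,1)=0$.

The two zero values follow from $f(1,0)=0$ and $f(2,1)=1$. For the inequality, we average over a removed coordinate, as in the proof of Han's inequality \cite{Ha}. Let $A$ achieve $f(L+1,L)$, with output $B$. Let $A'$ be $A$ with a uniformly random position removed, and let $B'$ be the output of $A'$ after one random deletion.

The word $B'$ has the law of $B$ with an independent uniform position $J$ removed. Since $J$, the shortened word and one more bit determine $B$,
\begin{equation}
H(B)=H(B|J)\le H(B')+1. \label{e:han}
\end{equation}

For a word $x$, let $r(x)$ be the law of the run that contains a uniformly random position. Two single deletions give the same word exactly when they fall in the same run, so the output entropy given $x$ is $H(r(x))$. Let $x^{(i)}$ be $x$ without position $i$. Let $r_i$ be the law of the run of $x$ that contains a uniformly random position other than $i$. Removing a position can merge runs but cannot split them, so $H(r(x^{(i)}))\le H(r_i)$. The average of the laws $r_i$ is $r(x)$. By concavity of entropy,
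\[
\frac1{L+1}\sum_{i=1}^{L+1}H\big(r(x^{(i)})\big)\le H(r(x)).
\]
The inequality is strict when $x$ is not constant, since the $r_i$ are then not all equal.

The input $A$ gives positive probability to a nonconstant word. Otherwise, mixing in the word $0\cdots01$ with a small probability $\theta$ would create a new output and gain information of order $\theta\log(1/\theta)$. Hence $H(B'|A')<H(B|A)$. With \eqref{e:han}, we obtain
\[
f(L+1,L)<1+I(A';B')\le1+f(L,L-1),
\]
which proves the theorem.

\section{Conclusions\label{s:concl}}

The bound $C_5(R)$ is monotone and approaches the capacity with error $O((1-d)/R)$, uniformly in $d$. The finite-block bounds $C_3$ and $C_4$ miss this order for every $0<d<1$, and their worst-case error is at least of order $\log L/L$. The single-deletion conjecture of \cite{FD} holds with strict inequality for $L\ge2$.

Three questions remain open. We have not proved Conjecture~1 of \cite{FD}, the monotonicity of $C_1,\dots,C_4$ at every $d$. For fixed $d$, we only place $L(C_4(L)-C)$ between $\log\log L-K_d$ and $\frac12\log L+K$. Finally, we do not know whether $C_5(R)$ converges faster than $1/R$.

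\end{document}
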